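# Hamiltonian classification of antisymplectic involutions and real Lagrangians in toric four-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The real Delzant theorem of Brendel, Kim and Moon determines the diffeomorphism type of a real Lagrangian that comes from a symmetry of a moment polytope. We classify all antisymplectic involutions and all real Lagrangians in every closed toric symplectic four-manifold up to Hamiltonian diffeomorphism, assuming neither compatibility with the torus action nor monotonicity. In particular, two real Lagrangians are Hamiltonian isotopic if and only if they are homologous modulo 2. In every dimension, we classify up to Hamiltonian conjugacy the torus-compatible involutions that have a fixed point.

## 1. Introduction

A *real Lagrangian* is the nonempty fixed set of an antisymplectic involution. Write $Q=S^2\times S^2$ and $X_k=\mathbb{CP}^2\#k\overline{\mathbb{CP}^2}$.

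### Previous results

Let $(M,\omega,\mu)$ be a closed toric symplectic manifold. Brendel, Kim and Moon [BKM1] lift each involutive lattice symmetry $\sigma$ of the moment polytope to a *standard* antisymplectic involution $R^\sigma$. Their main theorem identifies $\operatorname{Fix}R^\sigma$ with a real Delzant quotient $\nu_R^{-1}(0)/K_R$, so its diffeomorphism type is determined by combinatorial data. They pose the task of classifying real Lagrangians up to Hamiltonian isotopy in the five monotone toric four-manifolds, and ask whether the diffeomorphism type determines the isotopy class.

To my knowledge, the best related results are the following.

- Chenal and Manzaroli [CM] compute Betti numbers and decide orientability for real loci of non-split real toric varieties.
- In monotone $Q$, the real torus is unique up to Hamiltonian isotopy (Kim [Ki]), and so is the involution fixing a sphere (Kim–Moon [KM]).
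- Uniqueness is known for homologous Lagrangian spheres in toric four-manifolds [BLW, LLW2], and for $\mathbb{RP}^2\subset\mathbb{CP}^2$ [LW].
- Kharlamov and Shevchishin [KS] outline a classification of antisymplectic involutions on rational surfaces up to deformation, a weaker relation in which $[\omega]$ may vary. They also show in outline that the equivariantly minimal ones are Kähler.
- In December 2026, Brendel, Kim and Moon [BKM2] determined the homological actions and the diffeomorphism types of fixed sets in the five monotone cases. They leave the Hamiltonian classification open.

### New results

For an involution $R$, put $w_R=-R^*$ on $H^2(M;\mathbb Z)$. If $w_Rx=x$, the line bundle with Chern class $x$ has an antiunitary lift of $R$ with square $(-1)^{\beta_R(x)}$. This defines a homomorphism $\beta_R:\ker(w_R-1)\to\mathbb Z_2$ (Lemma 3.1).

In dimension four we identify $H^2$ with $H_2$. Let $G$ be the group of isometries of $H_2(M;\mathbb Z)$ fixing $c_1$ and $[\omega]$, and put
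$$\Phi=\{\alpha\in H_2(M;\mathbb Z):\ \alpha^2=-2,\ c_1\cdot\alpha=[\omega]\cdot\alpha=0\}.$$
Both are finite, and Section 6 computes them from the moment polygon. If $R$ is antisymplectic, then $w_R\in G$. For $w\in G$ with $w^2=1$, define $\ell_w\in H_2(M;\mathbb Z_2)$ by $\ell_w\cdot x\equiv x\cdot wx \pmod 2$.

**Theorem A.** *Let $(M,\omega)$ be a closed toric symplectic four-manifold.*

1. *Two antisymplectic involutions are conjugate by a Hamiltonian diffeomorphism if and only if they have the same $(w_R,\beta_R)$.*
2. *An antisymplectic involution $R$ has a fixed point if and only if $\beta_R=0$.*
3. *Each $w\in G$ with $w^2=1$ comes from exactly one conjugacy class with fixed points. It comes from exactly three free classes if $\ell_w=0$, and from none otherwise.*
4. *The nonempty fixed set $L_w$ belonging to $w$ is a torus if $\ell_w=0$, a sphere if $\operatorname{tr}w=0$, and $\#_{\operatorname{tr}w}\mathbb{RP}^2$ otherwise.*

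**Theorem B.** *Two real Lagrangians in a closed toric symplectic four-manifold are Hamiltonian isotopic if and only if they have the same class in $H_2(M;\mathbb Z_2)$. The classes that occur form the coset $c_1+\operatorname{span}_{\mathbb Z_2}\Phi$. There are exactly $2^{\operatorname{rank}\Phi}$ of them.*

**Theorem C.** *Let $(M,\omega,\mu)$ be a closed toric symplectic manifold of any dimension. Every antisymplectic involution $R$ that satisfies $\mu\circ R=\sigma\circ\mu$ and has a fixed point is Hamiltonian conjugate to $R^\sigma$. Two standard lifts are Hamiltonian conjugate if and only if they act identically on $H^2(M;\mathbb Z)$.*

So in every dimension the real Delzant quotient describes the nonempty fixed set of every compatible involution, up to Hamiltonian isotopy. In dimension four, combinatorial data determine every real Lagrangian up to Hamiltonian isotopy. I make no claim about non-compatible involutions in higher dimensions.

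**Corollary D.** *In a monotone toric four-manifold, every antisymplectic involution with fixed points is Hamiltonian conjugate to a standard lift. Every antisymplectic involution is Hamiltonian conjugate to an antiholomorphic one. The Hamiltonian classes are as follows.*

| $M$ | involutions | of which free | real Lagrangians |
|---|---|---|---|
| $\mathbb{CP}^2$ | 1 | 0 | $\mathbb{RP}^2$ |
| $Q$ | 5 | 3 | $T^2$, $S^2$ |
| $X_1$ | 1 | 0 | $\#_2\mathbb{RP}^2$ |
| $X_2$ | 2 | 0 | $\#_3\mathbb{RP}^2$, $\mathbb{RP}^2$ |
| $X_3$ | 11 | 3 | $\#_4\mathbb{RP}^2$, $T^2$, three Klein bottles, three spheres |

*In each of these manifolds, diffeomorphic real Lagrangians are related by a symplectomorphism.*

This settles the Task and the Question of [BKM1], and the classification question of [BKM2] for toric del Pezzo surfaces.

### Method

We follow McDuff's strategy of blowing down, shrinking balls and inflating [Mc2]. Real inflation is used in [KS], averaging of taming forms in [CPP], and shrinking of minimal exceptional classes in [LLW2].

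As [KS] points out, paths of real almost complex structures cannot in general avoid holomorphic $(-2)$-spheres, which can obstruct inflation. We blow down all exceptional classes of minimal area at once. A reflection argument then shows that every $(-2)$-sphere that appears has positive area for the original form, and so causes no obstruction.

## 2. Proof of Theorem C

For algebraic counterparts of this theorem, see [De, Du].

Write $M=\nu^{-1}(0)/K$, with $\nu^{-1}(0)\subset\mathbb C^k$ and $K\subset T^k$, as in Delzant's construction, and put $T=T^k/K$. The lift $R^\sigma$ is induced by $\rho(z)_i=\bar z_{\tau(i)}$, where $\tau$ is the permutation of facets given by $\sigma$.

Let $e^h$ denote the time-one map of a $T$-invariant Hamiltonian $h$. These maps commute. Every symplectomorphism preserving $\mu$ has this form, and $e^h=\mathrm{id}$ forces $h$ to be an affine function of $\mu$ [LT, §7].

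Write $R=e^hR^\sigma$ and $h=h_++h_-$, where $h_\pm\circ R^\sigma=\pm h_\pm$. Since $R^\sigma e^hR^\sigma=e^{-h\circ R^\sigma}$, the equation $R^2=\mathrm{id}$ gives $e^{2h_-}=\mathrm{id}$. Hence $t=e^{h_-}$ lies in $T$, and
$$R=e^{h_+/2}\,(tR^\sigma)\,e^{-h_+/2}.$$

Let $[z]$ be a fixed point of $tR^\sigma$. Choose a lift $s\in T^k$ of $t$ with $s\rho(z)=z$. Then $(s\rho)^2$ lies in $K$ and fixes $z$. It is trivial because $K$ acts freely, so $s_{\tau(i)}=s_i$. Choose $u\in T^k$ with $u^2=s$ and $u_{\tau(i)}=u_i$. Then $u\rho u^{-1}=s\rho$, which proves the first assertion.

For the second, decompose $\mathbb C^k=\bigoplus V_\chi$ into weight spaces of $K$. The character group of $K$ is $H^2(M;\mathbb Z)$, and the weight of the $i$-th coordinate is the class of the $i$-th toric divisor. Hence $\rho V_\chi=V_{w\chi}$, where $w=w_{R^\sigma}$.

Suppose $\rho'$ induces the same $w$. If $w\chi=\chi$, the antiunitary involutions $\rho,\rho'$ of $V_\chi$ are unitarily conjugate. If $w\chi\ne\chi$, they are conjugate on $V_\chi\oplus V_{w\chi}$ by $\mathrm{id}\oplus\rho'\rho$. So $\rho$ and $\rho'$ are conjugate under $\prod U(V_\chi)$. This connected group commutes with $K$, preserves $\nu$, and acts on $M$ by Hamiltonian diffeomorphisms. The converse is clear. ∎

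## 3. Tools in dimension four

A *rational surface* is a symplectic manifold diffeomorphic to $Q$ or some $X_k$. On a given rational surface, all symplectic forms and almost complex structures will have the same orientation and the same $c_1$. We use the usual bases $A,B$ and $H,E_1,\dots,E_k$, in which $c_1=2A+2B$ or $c_1=3H-\sum E_i$. Toric four-manifolds are rational and satisfy $c_1\cdot[\omega]>0$.

Let $\mathcal E$ be the set of classes $E$ of smoothly embedded spheres with $E^2=-1$ and $c_1\cdot E=1$. If $C$ is an embedded sphere with $C^2=-2$ and $c_1\cdot C=0$, the reflection $s_C(x)=x+(x\cdot C)C$ is induced by a smooth Dehn twist. It therefore preserves $\mathcal E$.

We use positivity of intersections, the adjunction formula and Gromov compactness [MS], together with the following known results.

- **(F1)** Cohomologous symplectic forms on a rational surface are related by a diffeomorphism acting trivially on homology [Mc2, LL, LW].
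- **(F2)** Each $E\in\mathcal E$ is represented by an embedded symplectic sphere, and by a stable genus-zero $J$-curve for every tamed $J$. Distinct elements of $\mathcal E$ intersect nonnegatively. Pairwise orthogonal elements have disjoint symplectic representatives, unique up to Hamiltonian isotopy. Blowing these down gives a rational surface [Mc1, LL].
- **(F3)** Let $F$ be the class of an embedded symplectic sphere of square zero, and let $J$ be tamed. If no stable genus-zero $J$-curve in class $F$ is reducible, these curves are the fibres of a smooth fibration, which depends smoothly on $J$ [Mc1, MS].
- **(F4)** If a symplectic form $\eta$ tames $J$, and $C$ is an embedded $J$-curve with $C^2<0$, then $[\eta]+tC$ contains a symplectic form taming $J$ for $0\le t<\eta(C)/|C^2|$. This is Buse's negative inflation lemma; a complete proof is in [CPP, Lemma 1.1].
- **(F5)** A homologically trivial symplectomorphism of a closed toric four-manifold is Hamiltonian [LLW2, §1.3]. For $b_2\le5$, see also [LLW1].

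Call two involutions *equivalent* if they are conjugate by a homologically trivial symplectomorphism. We classify up to equivalence. The only use of (F5) is to identify equivalence with Hamiltonian conjugacy.

**Lemma 3.1.** *Let $R$ be an involution of a closed simply connected manifold, and let $w_Rx=x$. A Hermitian line bundle with Chern class $x$ has an antiunitary lift of $R$ with square $\pm1$, unique up to gauge equivalence. The resulting invariant $\beta_R$ is additive and natural under equivariant maps. It vanishes on classes $y+w_Ry$, and vanishes identically if $R$ has a fixed point. For the antipodal map of $S^2$, it is the degree modulo 2.*

*Proof.* Since $R^*x=-x$, there is an antiunitary lift $\hat R$. Write $\hat R^2=e^{i\theta}$ with $\theta$ a real function. As $\hat R$ commutes with its square, $\theta+\theta\circ R$ is a constant in $2\pi\mathbb Z$. Every other lift is $e^{ig}\hat R$ with $g$ real, and
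$$(e^{ig}\hat R)^2=e^{i(g-g\circ R)}\hat R^2.$$
Taking $g=-\theta/2$ gives square $\pm1$. If both squares are constant, then $g-g\circ R$ is constant, hence zero. In that case $e^{ig/2}$ conjugates $\hat R$ to $e^{ig}\hat R$.

Additivity and naturality follow from uniqueness. On $\mathcal L\otimes R^*\overline{\mathcal L}$, exchanging the factors gives a lift with square $1$. At a fixed point, an antiunitary map of the fibre has square $1$. Finally, multiplication by the quaternion $j$ lifts the antipodal map to $\mathcal O(-1)$ and has square $-1$. ∎

Call an almost complex structure $J$ *real* if $R^*J=-J$, and a form $\eta$ *real* if $R^*\eta=-\eta$. If $\eta$ tames a real $J$, so does its *average* $\frac12(\eta-R^*\eta)$.

For a real symplectic form, real compatible structures are obtained from invariant metrics by polar decomposition, and they form a connected space. Given one such $J_0$, the Cayley transform $J\mapsto(J+J_0)^{-1}(J-J_0)$ identifies the real tame structures with a convex set.

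Call $J$ *good* if every simple $J$-sphere has $c_1\ge0$, and *very good* if every simple $J$-sphere has $c_1>0$. The next lemma is standard real transversality; compare [We, §1].

**Lemma 3.2.** *Every real $J$ can be $C^\infty$-approximated by very good real structures. Every path of real structures can be approximated by paths of good real structures. If $D$ is an invariant union of finitely many disjoint embedded $J$-spheres, one can instead keep $J$ fixed along $D$ and achieve $c_1>0$ for all simple spheres not contained in $D$.*

*Proof.* Let $C$ be a simple sphere not contained in $D$. If $R(C)\ne C$, then $C\cap R(C)$ is finite. Near a suitable injective point we can perturb $J$ freely and extend the perturbation by symmetry. The universal moduli space is therefore regular at $C$, and the expected dimension is $2(c_1\cdot C-1)$.

If $R(C)=C$, then $R$ lifts to an antiholomorphic involution of the domain. The universal linearized operator is surjective and equivariant, so it is surjective on invariant parts. The expected dimension of invariant spheres is $c_1\cdot C-1$.

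By Sard–Smale, generic structures have no spheres of negative expected dimension, and generic paths have none of expected dimension below $-1$. ∎

**Lemma 3.3.** *Let $J_t$ be a path of real structures, each tamed by a symplectic form in a fixed class $a$. Let $\omega_0,\omega_1$ be real symplectic forms in class $a$ taming $J_0,J_1$. Then an equivariant isotopy carries $\omega_0$ to $\omega_1$. It can be chosen to preserve a given invariant closed surface $D$ that is holomorphic for every $J_t$.*

*Proof.* Average the taming forms. Tameness is open, so compactness gives a finite chain of real forms in class $a$, from $\omega_0$ to $\omega_1$, in which consecutive forms tame a common $J_t$. The segments between them are symplectic. Apply Moser's argument with anti-invariant primitives.

For the last assertion, note that $D$ is symplectic for all these forms. By adding the differential of an anti-invariant function vanishing on $D$, we can make each primitive vanish on the symplectic normal bundle of $D$. The Moser vector field is then tangent to $D$. ∎

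## 4. Taming forms in a prescribed class

Here $X$ is any rational surface. Proposition 4.3 is a Nakai–Moishezon criterion in the spirit of [Zh, LLW2].

**Lemma 4.1.** *If $J$ is tamed and good, each $E\in\mathcal E$ is a sum of classes of embedded $J$-spheres of square $-1$ or $-2$. If $J$ is tamed and very good, $E$ is represented by a unique embedded $J$-sphere.*

*Proof.* By (F2) and compactness, only finitely many elements of $\mathcal E$ have area below a given bound. We induct on area.

Write $E=\sum m_iC_i$, with distinct simple spheres $C_i$ and $m_i>0$. Since $E^2<0$, some component $C$ has $E\cdot C<0$. Positivity of intersections gives $C^2<0$. Since $c_1\cdot C\ge0$, adjunction shows that $C$ is embedded, with $(C^2,c_1\cdot C)$ equal to $(-1,1)$ or $(-2,0)$.

In the first case, $[C]=E$ by (F2). In the second, $s_C(E)\in\mathcal E$ has smaller area, and $E=s_C(E)+|E\cdot C|\,C$. The second case cannot occur for very good $J$. Uniqueness follows from $E^2<0$. ∎

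The next lemma also follows from [LLW2, §2.1]. We give a short direct proof.

**Lemma 4.2.** *Let $b_2(X)\ge3$, and let $a$ be a symplectic class with $c_1\cdot a>0$. Then $a$ lies in the interior of the convex cone spanned by $\mathcal E$.*

*Proof.* We first show, by induction on $b_2$, that $x\cdot a\ge0$ for every integral class $x$ that is nonnegative on $\mathcal E$. On $X_2$, write
$$a=\lambda H-\delta_1E_1-\delta_2E_2=\lambda(H-E_1-E_2)+(\lambda-\delta_1)E_1+(\lambda-\delta_2)E_2.$$
The coefficients on the right are positive, which proves this case.

For $b_2\ge4$, let $t=\min_{E\in\mathcal E}x\cdot E\ge0$, attained at $E_0$. The class $x'=x-tc_1$ is nonnegative on $\mathcal E$ and orthogonal to $E_0$. It is therefore a class on the blow-down $Y$ of $E_0$. We have $c_1(Y)\cdot a_Y=c_1\cdot a+a\cdot E_0>0$, so induction gives
$$x\cdot a=x'\cdot a_Y+t\,c_1\cdot a\ge0.$$

The cone dual to $\mathcal E$ contains the open set of symplectic classes, so its rational points are dense in it. Hence $a$ lies in the closure of the cone spanned by $\mathcal E$. The same holds for all nearby classes, and convexity finishes the proof. ∎

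**Proposition 4.3.** *Let $X$ and $a$ be as in Lemma 4.2. Let $J$ be good and tamed by some symplectic form. If $a\cdot C>0$ for every embedded $J$-sphere $C$ of square $-2$, then $J$ is tamed by a symplectic form in class $a$.*

*Proof.* By Lemmas 4.1 and 4.2, $a$ is interior to the cone spanned by finitely many embedded $J$-spheres $C_i$ of square $-1$ or $-2$. All of them have $a\cdot C_i>0$. Let $\eta$ tame $J$. For small $\varepsilon>0$,
$$a-\varepsilon[\eta]=\sum t_iC_i,\qquad t_i\ge0.$$

Starting from $\varepsilon\eta$, inflate along each $C_i$ in turn by $t_i/N$, and repeat this cycle $N$ times. Every intermediate class is within $O(1/N)$ of the segment from $\varepsilon[\eta]$ to $a$. On that segment the areas of the $C_i$ have a positive lower bound. So for large $N$, (F4) permits every step. ∎

## 5. Real blow-downs and the case $b_2\le2$

### Real blow-downs

We recall this construction; see also [MP, Ri]. Let $R$ be an antisymplectic involution of $(X,\omega)$, put $w=w_R$, and let $\mathcal S\subset\mathcal E$ be a $w$-invariant set of pairwise orthogonal classes. Lemmas 3.2 and 4.1 give disjoint symplectic spheres in these classes, permuted by $R$.

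An invariant sphere has normal degree $-1$. By Lemma 3.1, the involution on it is a reflection, and its normal bundle is $\mathcal O(-1)$ with complex conjugation. The equivariant symplectic neighbourhood theorem therefore lets us blow down all the spheres equivariantly.

We obtain $(Y,\omega_Y,\bar R)$ and an equivariant symplectic embedding
$$\phi:\bigsqcup_{E\in\mathcal S}B_E\longrightarrow Y.$$
Here $B_E\subset\mathbb C^2$ is a closed ball of capacity slightly larger than $\omega(E)$, and the involution on the domain is $(E,z)\mapsto(wE,\bar z)$. By (F2), $(Y,\omega_Y)$ and the splitting $H_2(X)=H_2(Y)\oplus\mathbb Z^{\mathcal S}$ do not depend on $R$.

Conversely, $X$ is the complex blow-up of $Y$ at the centres, taken in the charts $\phi$. Over the balls, $\omega$ is a real $U(2)$-invariant Kähler form, and elsewhere it equals $\omega_Y$. In particular, $w_{\bar R}$ and $\beta_{\bar R}$ are the restrictions of $w_R$ and $\beta_R$.

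**Lemma 5.1.** *Up to equivariant symplectomorphism, the real blow-down of a given invariant exceptional sphere does not depend on the identification of its neighbourhood with the model.*

*Proof.* Two identifications differ by an equivariant symplectic germ $\psi$ along the zero section of $\mathcal O(-1)$. The group $O(2)\subset U(2)$ acts equivariantly on both the model and the ball, so composing with its elements does not change the blow-down.

We may thus assume that $\psi$ preserves both hemispheres of the zero section. By Smale's theorem on the disc and Moser's argument, its restriction is then isotopic to the identity through equivariant area-preserving maps. The parametric neighbourhood theorem now deforms $\psi$ to a gauge transformation $e^{ig}$, with $g+g\circ R$ a constant in $2\pi\mathbb Z$. The linear homotopy from $g$ to $\frac12(g+g\circ R)$ deforms this to $\pm1\in O(2)$.

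A path of identifications gives a family of real blow-downs with constant symplectic class. Equivariant Moser isotopy identifies its ends. ∎

### The base cases

For $Q$ and $\mathbb{CP}^2$, the next proposition overlaps with [KS, KM].

**Proposition 5.2.** *On toric $\mathbb{CP}^2$ or $X_1$, every antisymplectic involution is equivalent to complex conjugation. On $Q$ with a product form, every antisymplectic involution is equivalent to one of the following:*

- *$r_1\times r_2$, where each $r_j$ is complex conjugation or the antipodal map;*
- *$(x,y)\mapsto(\bar y,\bar x)$, if the factors have equal area.*

*These models have distinct invariants $(w,\beta)$.*

By (F1), every toric form on $Q$ can be taken to be a product form.

*Proof.* The last assertion follows from Lemma 3.1.

**The surface $Q$.** Choose a very good real $\omega$-tame $J$. Since $c_1$ is even, every $J$-sphere has $c_1\ge2$. By (F3), the classes $A$ and $B$ give two fibrations. Fibres from different fibrations meet once transversally, so $Q$ is the product of the two base spheres.

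The involution preserves or exchanges the fibrations, and reverses the orientations of the bases. An orientation-reversing involution of $S^2$ is conjugate, by an orientation-preserving diffeomorphism, to a reflection or the antipodal map. So we can choose coordinates on the bases in which $R$ is one of the models. In these coordinates, the standard product form in class $[\omega]$ is real and tames $J$. Apply Lemma 3.3 to the constant path.

**The surface $X_1$.** We prove more: the equivalence can carry any given invariant symplectic exceptional sphere $E$ to the standard one. Choose a very good real tame $J$ for which $E$ is holomorphic, and put $F=H-E$.

A simple sphere with $c_1=1$ has class $nF+(1-2n)E$. Adjunction gives $(1-2n)(4n-1)\ge-1$, so $n=0$. As $c_1\cdot F=2$ and $F\ne2E$, (F3) gives a fibration $\pi:X_1\to E$ with section $E$.

The complement of $E$ is a bundle of complex affine lines, on which $R$ acts anti-affinely. Averaging a section makes it a complex line bundle of degree $1$ with an antilinear involution. By Lemma 3.1, this is $\mathcal O(1)$ with complex conjugation. We may therefore assume that $R$, $\pi$ and $E$ are standard, and that $J=J_{\rm st}$ on $\ker d\pi$ and on $TE$.

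Let $\omega_{\rm st}$ be the standard real Kähler form in class $a=[\omega]$, and let $\lambda$ be the round form of area $1$ on the base. The form $\omega_{\rm st}$ tames $J$ on vertical vectors, and $\pi^*\lambda(v,Jv)>0$ for nonvertical $v$. By compactness, $\Omega=\omega_{\rm st}+m\pi^*\lambda$ tames $J$ for large $m$. The Cayley segment $J_t$ from $J_{\rm st}$ to $J$ is real and $\Omega$-tame, and keeps $E$ holomorphic.

Write $a=xF+yE$, so that $x>y>0$. For each $J_t$, inflate $\Omega$ along $E$ by $my/x$. The resulting class is $(1+m/x)a$. Rescale, and apply Lemma 3.3 with $D=E$.

**The plane.** Every $R$ has Lefschetz number $1$, so it has a fixed point. Given two involutions, blow up small real balls of equal capacity. The previous case identifies the blow-ups together with their exceptional spheres. Apply Lemma 5.1. ∎

## 6. The toric lattice and existence

From now on, $(M,\omega)$ is a toric four-manifold and $a=[\omega]$. Regard $M$ as a projective toric surface. Its $b_2+2$ boundary curves correspond to the edges of the polygon. Their sum is $c_1$, and every effective class is a sum of boundary curves. If $b_2\ge3$, some boundary curve has square $-1$.

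**Lemma 6.1.** *Suppose $b_2\ge5$. Let $\delta$ be the least area of a boundary $(-1)$-curve, and let $\mathcal S$ be the set of boundary $(-1)$-curves of area $\delta$.*

1. *If an integral class $N$ satisfies $N^2=-1$, $c_1\cdot N=1$ and $a\cdot N>0$, then $a\cdot N\ge\delta$. Equality holds exactly for $N\in\mathcal S$.*
2. *The curves in $\mathcal S$ are disjoint, and their symplectic blow-down $Y$ is toric.*
3. *$G(M)=G(Y)\times\operatorname{Sym}(\mathcal S)$.*

*Proof.* (1) We first show that a boundary curve $D$ with $D^2\ge0$ has area greater than $\delta$. If $D^2=0$, it is a fibre of a toric ruling. The other invariant fibre is reducible and contains a $(-1)$-curve, which proves this case.

If $D^2\ge1$, take any boundary $(-1)$-curve $E$. Riemann–Roch gives
$$\chi(D-E)=1+D^2-D\cdot E\ge1.$$
Also $h^2(D-E)=0$, because $-c_1+E-D$ has negative area. So $D-E$ is effective and nonzero, and $a\cdot D>\delta$.

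In the same way, $\chi(N)=1$ and $h^2(N)=0$, so $N$ is a sum of boundary curves. One summand has positive $c_1$, hence square at least $-1$. Its area is at least $\delta$, with equality only if it lies in $\mathcal S$. This proves (1).

(2) If two curves of $\mathcal S$ meet, their sum $F$ is a fibre of a toric ruling and has area $2\delta$. The other invariant fibre $\sum m_iD_i$ has $b_2-2\ge3$ components, all of negative square. But
$$2=c_1\cdot F\le\sum_{D_i^2=-1}m_i.$$
Two $(-1)$-curves, counted with multiplicity, already use all of the area $2\delta$. This leaves no room for a third component, a contradiction.

Contracting $\mathcal S$ therefore gives a smooth toric surface. The class $a+\delta\sum_{E\in\mathcal S}E$ descends to it and is positive on its boundary curves, so it is a toric Kähler class.

(3) By (1), $G(M)$ permutes $\mathcal S$. It therefore preserves $\mathcal S^\perp=H_2(Y)$ and fixes $c_1(Y)$ and $a_Y$. The reverse inclusion is immediate. ∎

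Iterating the lemma gives a toric manifold $M'$ with $b_2(M')\le4$ such that
$$H_2(M)=H_2(M')\oplus\bigoplus_j\mathbb Z^{\mathcal S_j},\qquad G=G(M')\times\prod_j\operatorname{Sym}(\mathcal S_j).\tag{6.1}$$

The isometries of $H_2(M')$ fixing $c_1$ form the following familiar Weyl groups.

- For $\mathbb{CP}^2$ and $X_1$, the group is trivial.
- For $Q$ and $X_2$, it is generated by the reflection in $A-B$ and in $E_1-E_2$, respectively.
- For $X_3$, it is $S_3\times S_2$, generated by the reflections in $E_i-E_j$ and $H-E_1-E_2-E_3$. This is the symmetry group of the hexagon of exceptional classes.

The group $G(M')$ is the stabilizer of a vector in this finite reflection group, so it is generated by reflections. Thus $G$ is the Weyl group of $\Phi$, and $\Phi$ is a sum of root systems of type $A$.

**Proposition 6.2.** *Parts (2) and (4) of Theorem A hold for every antisymplectic involution of $M$. For each $w\in G$ with $w^2=1$, the pair $(w,0)$ is realized. Exactly three pairs $(w,\beta)$ with $\beta\ne0$ are realized if $\ell_w=0$, and none otherwise.*

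*Proof.* Fix $w$. Enlarge $\bigcup\mathcal S_j$ to a $w$-invariant orthogonal set $\mathcal T\subset\mathcal E$ by adding:

- the class $E_1$, if $M'=X_1$;
- the class $H-E_1-E_2$, if $M'=X_2$;
- a $w$-invariant pair of opposite classes of the hexagon, if $M'=X_3$.

The last choice is possible because there are three opposite pairs. The blow-down $Z$ of $\mathcal T$ is $\mathbb{CP}^2$ or $Q$. Let $\bar w$ be the restriction of $w$ to $H_2(Z)$, and let $r$ be the number of $w$-fixed elements of $\mathcal T$. Then $\operatorname{tr}w=\operatorname{tr}\bar w+r$. Also, $\ell_w=0$ exactly when $Z=Q$, $\bar w=1$ and $r=0$.

Any $R$ with $w_R=w$ blows down to a model $\bar R$ from Proposition 5.2. Its fixed set is $\operatorname{Fix}\bar R$ blown up at $r$ points. A nonempty $\operatorname{Fix}\bar R$ is $S^2$, $\mathbb{RP}^2$ or $T^2$, according as $\operatorname{tr}\bar w$ is $0$, $1$ or $2$. This proves part (4).

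If $R$ is free, then $r=0$ and $\bar R$ is one of the three free models. Hence $\ell_w=0$ and $\beta_R\ne0$, which with Lemma 3.1 proves part (2). In this case $\ker(w-1)$ is spanned by $H_2(Q)$ and the classes $E+wE$ for $E\in\mathcal T$. So $\beta_{\bar R}$ determines $\beta_R$, and there are at most three possibilities.

For existence we may assume $b_2\ge3$. Take any model $\bar R$ inducing $\bar w$, with fixed points if $r>0$. Blow up the complex surface $Z$ at one real point for each fixed element of $\mathcal T$, and at a conjugate pair for each two-element orbit. Identify the resulting real projective surface smoothly with $M$, respecting $H_2(Z)\oplus\mathbb Z^{\mathcal T}$.

Perturb its complex structure to a very good real $J$, still tamed by a Kähler form. Proposition 4.3 and averaging give a real symplectic form in class $a$. By (F1), we can transport the involution to $(M,\omega)$. It induces $w$, and its invariant $\beta$ restricts to $\beta_{\bar R}$. ∎

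## 7. Uniqueness

It remains to show that involutions $R_0,R_1$ with the same $(w,\beta)$ are equivalent. We induct on $b_2$, starting from Proposition 5.2.

Choose a $w$-invariant set $\mathcal S$ as follows.

- If $b_2\ge5$, take the set from Lemma 6.1.
- If $M=X_2$, take $\{H-E_1-E_2\}$.
- If $M=X_3$ is monotone, take an invariant opposite pair in the hexagon.

Non-monotone $X_3$ is treated at the end. In the listed cases, all elements of $\mathcal S$ have the same area $\delta$. Put $\Sigma=\sum_{E\in\mathcal S}E$ and $a_s=a+s\Sigma$.

The real blow-downs of $R_0$ and $R_1$ have the same invariants. By induction, we may identify both with a single $(Y,\omega_Y,\bar R)$. Thus $R_0,R_1$ arise from equivariant ball embeddings $\phi_0,\phi_1$ into $Y$. Let $p_0,p_1:\mathcal S\to Y$ be their centres. Choose real compatible structures $J_0,J_1$ for which $\phi_0,\phi_1$, respectively, are holomorphic.

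**Lemma 7.1.** *Let $J_t$ be a path of real compatible structures on $Y$, and let $p_t:\mathcal S\to Y$ be a path of equivariant injections, with these endpoints. There are a homologically trivial diffeomorphism $f$ of $M$ with $fR_0=R_1f$, and a path $\tilde J_t$ of $R_0$-real structures, with the following properties.*

1. *The forms $\omega$ and $f^*\omega$ tame $\tilde J_0$ and $\tilde J_1$, respectively.*
2. *For some $s\in(0,\delta)$, the path is tamed by a continuous family of symplectic forms in class $a_s$.*
3. *The structure $\tilde J_t$ is the complex blow-up at $p_t(\mathcal S)$ of a compatible structure $J_t'$. The latter is integrable near these points and equals $J_t$ outside balls about them, which can be taken arbitrarily small.*

*Proof.* Lift $p_t$ to a path of equivariant symplectic frames joining the derivatives of $\phi_0$ and $\phi_1$. For a pair of conjugate centres, this is possible because $Sp(4,\mathbb R)$ is connected. At a real centre, the frames form a $GL(2,\mathbb R)$-torsor. There it is possible after precomposing $\phi_1$ with $\operatorname{diag}(1,-1)$ if necessary, which does not change the blow-up.

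The parametric equivariant Darboux theorem extends these frames to small equivariant symplectic balls $\phi_t$. Charts with the same 1-jet are joined by the rescaling isotopy, so we can arrange that the endpoints are restrictions of $\phi_0,\phi_1$.

Inside these balls, interpolate invariantly between the metric of $J_t$ and the Euclidean metric. Polar decomposition gives $J_t'$, standard near the centres and equal to $J_t$ for $t=0,1$.

The complex blow-ups form a smooth bundle over $[0,1]$ with a fibrewise involution. Its ends are $(M,R_0)$ and $(M,R_1)$. An invariant connection trivializes it and yields $f$ and $\tilde J_t$. The original blow-up forms give (1). Blow-up forms of a fixed small capacity $\delta-s$ give (2). ∎

Such paths exist. Indeed, by Proposition 6.2, $\operatorname{Fix}\bar R$ is empty or a connected surface, and its complement is connected. So the space of equivariant injections is connected.

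By Lemma 3.3, **it suffices to arrange that every $\tilde J_t$ is tamed by a form in class $a$.** Composing $f$ with the resulting equivariant isotopy then gives the equivalence.

### The cases $b_2\ge5$ and $M=X_2$

Perturb $\tilde J_t$ to a path of good real structures. Properties (1) and (2) persist. Let $C$ be an embedded $\tilde J_t$-sphere of square $-2$. Then $c_1\cdot C=0$ and $a_s\cdot C>0$. By Proposition 4.3, we need only show $a\cdot C>0$.

On $X_2$, the only possible classes are $\pm(E_1-E_2)$. They are orthogonal to $\Sigma$, so $a\cdot C=a_s\cdot C>0$.

Let $b_2\ge5$, and suppose $a\cdot C\le0$. Then $\Sigma\cdot C\ne0$, and $a_u\cdot C=0$ for some $u\in[0,s)$. For $E\in\mathcal S$ we have $a_u\cdot E=\delta-u$. For $E\in\mathcal E\setminus\mathcal S$, (F2) and Lemma 6.1 give
$$a_u\cdot E\ge a\cdot E>\delta.$$
So $\mathcal S$ is exactly the set of exceptional classes of least $a_u$-area. The reflection $s_C$ fixes $a_u$ and preserves $\mathcal E$. It therefore permutes $\mathcal S$ and fixes $\Sigma$. This gives $\Sigma\cdot C=0$, a contradiction.

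### Monotone $X_3$

Now $Y$ is monotone $Q$, we may take $\bar R$ to be a model from Proposition 5.2, and $\mathcal S=\{e,e'\}$. Every compatible $J$ on $Y$ is very good, so it has two fibrations. Call $(J,p)$ *general* if $p(e)$ and $p(e')$ lie on no common fibre. Both endpoints are general, since otherwise the proper transform of a fibre would be a holomorphic sphere of area zero in $M$.

We claim that $(J_t,p_t)$ can be chosen general throughout. Along a path of real structures, the product decomposition given by the fibrations varies smoothly and can be trivialized equivariantly. So each endpoint can be joined, through general pairs, to a pair with $J=J_{\rm st}$. For $J_{\rm st}$, the space of general $p$ is as follows.

- Suppose $\bar R(x,y)=(\bar y,\bar x)$. Real pairs are given by two distinct points of $S^2$. Conjugate pairs are given by a point $(x,y)$ with $x\ne\bar y$. Both spaces are connected.
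- Suppose $\bar R=r_1\times r_2$. The space is a product of two factors. For real pairs, each factor consists of two distinct ordered points on a circle, and is connected. For conjugate pairs, the $j$-th factor is $S^2\setminus\operatorname{Fix}r_j$. Rotations commuting with $r_j$ act transitively on its components.

Applying such rotations to $(\phi_1,J_1)$ does not change the equivalence class of $R_1$. This proves the claim.

Apply Lemma 7.1 with balls so small that each $J_t$-fibration maps them into disjoint closed discs. Then $(J_t',p_t)$ is still general. Indeed, a $J_t'$-fibre through both points is connected, so it would meet a homologous $J_t$-fibre lying over neither disc. That fibre is also $J_t'$-holomorphic, which contradicts positivity of intersections.

The two exceptional curves and the proper transforms of the four fibres through the points now form a $\tilde J_t$-holomorphic hexagon. Its components are $(-1)$-spheres that span $H_2(M)$ and sum to $c_1$. Any other simple sphere meets them nonnegatively and meets at least one positively. Hence $\tilde J_t$ is very good, and Proposition 4.3 applies.

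### Arbitrary $X_3$

Choose very good $R_i$-real structures $J_i$ on $M$, tamed by $\omega$. Proposition 4.3 and averaging give $R_i$-real forms $\eta_i$ in class $c_1$ taming $J_i$. By (F1) and the monotone case, there is a homologically trivial $f$ with $fR_0=R_1f$ and $f^*\eta_1=\eta_0$.

Join $J_0$ to $f^*J_1$ through $R_0$-real structures tamed by $\eta_0$. All are very good because $[\eta_0]=c_1$. By Proposition 4.3, each is tamed by a form in class $a$. Apply Lemma 3.3 to $\omega$ and $f^*\omega$.

This completes the induction. Conversely, equivalent involutions have the same invariants, by naturality. Together with Proposition 6.2 and (F5), this proves Theorem A. ∎

## 8. Real Lagrangians

Let $R_w$ represent the class with fixed points belonging to $w$, and put $L_w=\operatorname{Fix}R_w$. Different $w$ can give isotopic Lagrangians. The next lemma accounts for this.

**Lemma 8.1.** *Let $E,E'$ lie in the same set $\mathcal S_j$ of (6.1), with $E,E',wE,wE'$ distinct. There is a Lagrangian sphere in class $E-E'$ disjoint from $L_w$.*

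*Proof.* Repeat the construction of Proposition 6.2, starting from a model with fixed points. This time place the centre for $E'$ on the exceptional curve of $E$, and make the conjugate choice for $wE'$. The resulting real surface contains disjoint holomorphic $(-2)$-spheres $C$ and $C'=R(C)$, in classes $E-E'$ and $wE-wE'$.

By Lemma 3.2, there is a good real tamed $J$ whose only embedded $(-2)$-spheres are $C$ and $C'$. Note that $a\cdot C=a\cdot C'=0$. For small $\varepsilon>0$, the $w$-invariant class $a-\varepsilon(C+C')$ therefore satisfies the hypotheses of Proposition 4.3. We obtain a real symplectic form in this class for which $C$ and $C'$ are symplectic.

A neighbourhood of a symplectic $(-2)$-sphere is obtained from a shell $\{r\le|p|<r'\}\subset T^*S^2$ by symplectic cutting along its inner boundary. Replace a small such neighbourhood of $C$ by $\{|p|<r'\}$, and make the mirror replacement at $C'$.

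This does not change the smooth manifold. Both pieces are disc bundles over $S^2$, and the two circle fibrations of their common boundary $SO(3)$ come from conjugate circle subgroups, so they are isotopic. We thus get a real symplectic form $\omega'$ on $M$ with Lagrangian spheres in classes $C,C'$, disjoint from $\operatorname{Fix}R$.

Since $SO(3)$ is a rational homology sphere, the complement of the two neighbourhoods carries $\{C,C'\}^\perp$ over $\mathbb Q$. The classes $[\omega']$ and $a$ agree there, and both vanish on $C,C'$. Hence $[\omega']=a$. For the same reason, $c_1$ is unchanged. By (F1) and Theorem A, a homologically trivial diffeomorphism identifies $(M,\omega',R)$ with $(M,\omega,R_w)$. ∎

**Proof of Theorem B.** By Theorem A, every real Lagrangian is Hamiltonian isotopic to some $L_w$. Arnold's lemma states that $[\operatorname{Fix}R]\cdot x\equiv x\cdot R_*x\pmod2$; see [BKM1, §7.1]. Thus $[L_w]=\ell_w$.

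Write $w$ as a product of reflections in pairwise orthogonal roots $\alpha_i\in\Phi$. Then $x\cdot wx=x^2+\sum(x\cdot\alpha_i)^2$, so
$$\ell_w\equiv c_1+\sum\alpha_i\pmod2.\tag{8.1}$$
In type $A$, every element of the mod 2 span of the roots is a sum of pairwise orthogonal roots. So the classes that occur are exactly $c_1+\operatorname{span}_{\mathbb Z_2}\Phi$. The explicit roots in Section 6 show that this span has dimension $\operatorname{rank}\Phi$.

Suppose $\ell_w=\ell_{w'}$. On $H_2(M')$, formula (8.1) distinguishes all involutions. For $X_3$, the eight sums of roots are the distinct classes
$$\{0,\ E_1+E_2,\ E_1+E_3,\ E_2+E_3\}+\{0,\ H+E_1+E_2+E_3\},$$
and the other cases are immediate. Hence $w=w'$ on $H_2(M')$.

For $E\in\mathcal S_j$, we have $\ell_w\cdot E=1$ exactly when $wE=E$. So $w$ and $w'$ fix the same elements of each $\mathcal S_j$. They differ only in how they pair the remaining elements. One can pass between any two such pairings by repeatedly conjugating with transpositions $(E\,E')$, where $E,E'$ lie in different pairs.

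For such a transposition $s$, Lemma 8.1 provides a Lagrangian sphere disjoint from $L_w$. Its symplectic Dehn twist $\psi$, supported away from $L_w$, acts on homology by $s$. The involution $\psi R_w\psi^{-1}$ has fixed set $L_w$ and invariant $sws$. By Theorem A, $L_w$ is Hamiltonian isotopic to $L_{sws}$. Iterating shows that $L_w$ and $L_{w'}$ are Hamiltonian isotopic. The converse is clear. ∎

**Proof of Corollary D.** In the monotone case, $G$ is the full Weyl group listed in Section 6. Each of its involutions comes from an involutive symmetry of the polygon. For $Q$ and $X_2$, use the exchange of coordinates. For $X_3$, the symmetry group of the hexagon is $G$ itself. Theorem A now shows that every involution with fixed points is Hamiltonian conjugate to a standard lift, which is antiholomorphic.

By (8.1), $\ell_w=0$ only for $w=1$ on $Q$, and for the reflection in $H-E_1-E_2-E_3$ on $X_3$. In both cases, consider the antiholomorphic antisymplectic involutions $tR^{-\mathrm{id}}$, where $t\in T$ has order two. In suitable complex torus coordinates they are
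$$(z_1,z_2)\mapsto(\pm1/\bar z_1,\ \pm1/\bar z_2),$$
with at least one minus sign. They are, or blow down to, the three free models on $Q$. So they represent all free classes.

The table follows from Theorems A and B. The three Klein bottles in $X_3$ correspond to conjugate elements of $G$, as do the three spheres. Polygon symmetries lift to symplectomorphisms [BKM1, §4.2], so Theorem A gives the last assertion. ∎

**Example.** Outside the monotone case, standard lifts do not suffice. Cut four equal small corners from a square. Then $b_2=6$ and $G=S_2\times S_4$, so there are exactly $16$ real Lagrangians up to Hamiltonian isotopy. The seven reflections in $G$ give seven copies of $\#_4\mathbb{RP}^2$.

For a standard lift, $\operatorname{tr}w$ is the number of invariant edges minus $\operatorname{tr}\sigma$. This is $6$ for $\sigma=\mathrm{id}$ and at most $2$ otherwise. So none of these seven Lagrangians is the fixed set of a standard lift, for any toric structure on this manifold.

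## References

- **[BKM1]** J. Brendel, J. Kim, J. Moon, *On the topology of real Lagrangians in toric symplectic manifolds*, Israel J. Math. 253 (2023); arXiv:1912.10470.
- **[BKM2]** J. Brendel, J. Kim, J. Moon, *Homological actions of anti-symplectic involutions on toric del Pezzo surfaces*, arXiv:2612.07205.
- **[BLW]** M. S. Borman, T.-J. Li, W. Wu, *Spherical Lagrangians via ball packings and symplectic cutting*, Selecta Math. 20 (2014).
- **[CM]** J. Chenal, M. Manzaroli, *Real toric varieties: interactions between their geometry and their topology*, arXiv:2506.03745.
- **[CPP]** P. Chakravarthy, J. Payette, M. Pinsonnault, *J-tamed inflation via tame to compatible deformations*, arXiv:2403.19110.
- **[De]** C. Delaunay, *Real structures on compact toric varieties*, thesis, Strasbourg, 2004.
- **[Du]** A. Duncan, *Twisted forms of toric varieties*, Transform. Groups 21 (2016).
- **[Ki]** J. Kim, *Unknottedness of real Lagrangian tori in $S^2\times S^2$*, Math. Ann. 378 (2020).
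- **[KM]** J. Kim, J. Moon, *Anti-symplectic involutions for Lagrangian spheres in a symplectic quadric surface*, arXiv:2104.10007.
- **[KS]** V. Kharlamov, V. Shevchishin, *Anti-symplectic involutions on rational symplectic 4-manifolds*, arXiv:2005.03142.
- **[LL]** T.-J. Li, A.-K. Liu, *Uniqueness of symplectic canonical class, surface cone and symplectic cone of 4-manifolds with $b^+=1$*, J. Differential Geom. 58 (2001).
- **[LLW1]** J. Li, T.-J. Li, W. Wu, *The symplectic mapping class group of $\mathbb{CP}^2\#n\overline{\mathbb{CP}^2}$ with $n\le4$*, Michigan Math. J. 64 (2015).
- **[LLW2]** J. Li, T.-J. Li, W. Wu, *Symplectic Torelli groups of rational surfaces*, arXiv:2212.01873.
- **[LT]** E. Lerman, S. Tolman, *Hamiltonian torus actions on symplectic orbifolds and toric varieties*, Trans. Amer. Math. Soc. 349 (1997).
- **[LW]** T.-J. Li, W. Wu, *Lagrangian spheres, symplectic surfaces and the symplectic mapping class group*, Geom. Topol. 16 (2012).
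- **[Mc1]** D. McDuff, *The structure of rational and ruled symplectic 4-manifolds*, J. Amer. Math. Soc. 3 (1990).
- **[Mc2]** D. McDuff, *From symplectic deformation to isotopy*, in Topics in Symplectic 4-Manifolds, International Press, 1998.
- **[MP]** D. McDuff, L. Polterovich, *Symplectic packings and algebraic geometry*, Invent. Math. 115 (1994).
- **[MS]** D. McDuff, D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., AMS, 2012.
- **[Ri]** A. Rieser, *Lagrangian blow-ups, blow-downs, and applications to real packing*, J. Symplectic Geom. 12 (2014).
- **[We]** J.-Y. Welschinger, *Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry*, Invent. Math. 162 (2005).
- **[Zh]** W. Zhang, *The curve cone of almost complex 4-manifolds*, arXiv:1501.06744.
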